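\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}{Remark}

\newcommand{\va}{{\bf a}}
\newcommand{\vd}{{\bf d}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vh}{{\bf h}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vz}{{\bf z}}
\newcommand{\vA}{{\bf A}}
\newcommand{\vB}{{\bf B}}
\newcommand{\vD}{{\bf D}}
\newcommand{\vG}{{\bf G}}
\newcommand{\vI}{{\bf I}}
\newcommand{\vU}{{\bf U}}
\newcommand{\vtau}{\boldsymbol{\tau}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
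\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Lad}{\mathrm{Lad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title{One-Bit Compressive Sensing of Dictionary-Sparse Signals\\ at Nearly the Entropy Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baraniuk, Foucart, Needell, Plan, and Wootters showed that all signals that are effectively $s$-analysis-sparse in a tight frame of $N$ vectors can be recovered, in direction and to accuracy $\eps$, from $O(\eps^{-7}s\ln(eN/s))$ one-bit measurements. The best exponent since obtained for effectively sparse signals is $3$, and it was recently shown to be optimal for Gaussian matrices. We lower the exponent to $2$. For every tight frame, we construct $O(\eps^{-2}s\ln(eN/s)\ln^4(es/\eps))$ nonadaptive sign measurements from which a linear program recovers the direction of every such signal. With nonadaptive thresholds, it recovers the magnitude too. Up to logarithmic factors, no encoding of any kind can use fewer bits in general. The result is new already for the identity dictionary. Our measurements depend on the dictionary, and we prove that they have to: for measurements drawn without knowledge of it, the optimal number in high dimension is $\eps^{-3}s\ln(eN/s)$ up to absolute constants.
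\end{abstract}

\noindent{\it Key words and phrases:} one-bit compressive sensing, tight frames, effective sparsity, hyperplane tessellations, hashing, linear programming.

\section{Introduction}

Compressive sensing recovers a structured signal $\vf\in\bR^n$ from a short vector $\vA\vf\in\bR^m$ of linear measurements \cite{FR}. When each measurement is reduced to a single bit, recovery can only be approximate, and one asks how $m$ must grow as the admissible error $\eps$ decreases. Since $m$ bits distinguish at most $2^m$ signals, $m$ is at least the metric entropy of the signal class. For effectively sparse signals, all uniform guarantees known to us for nonadaptive measurements exceed this bound by a factor of at least $1/\eps$. In this article we replace that factor by a logarithmic one. We first recall the measurement model and the signal model, and then state our results.

\subsection{One-bit measurements}

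In the model of Boufounos and Baraniuk \cite{BB}, one observes
\begin{equation}\label{eq:sign}
y_i=\sgn\ip{\va_i}{\vf},\qquad i=1,\ldots,m,
\end{equation}
where $\va_1,\ldots,\va_m$ are the rows of $\vA$ and $\sgn(0):=1$. These data depend only on the direction of $\vf$. The magnitude becomes accessible if thresholds are allowed \cite{KSW}:
\begin{equation}\label{eq:thr}
y_i=\sgn(\ip{\va_i}{\vf}-\tau_i),\qquad i=1,\ldots,m.
\end{equation}
Our measurements are \emph{nonadaptive}, meaning that $\vA$ and $\vtau$ are fixed before any bit is seen. Our guarantees are \emph{uniform}, meaning that one draw of $\vA$ and $\vtau$ serves all signals of the class.

For exactly $s$-sparse vectors, the optimal number of measurements is $s/\eps$ up to logarithmic factors \cite{JLBB}, and an efficient algorithm attains it \cite{MM}. The larger class of \emph{effectively $s$-sparse} vectors is defined by $\|\vx\|_1\le\sqrt s\|\vx\|_2$. For this class, still ignoring logarithmic factors, Plan and Vershynin \cite{PV} showed that $s/\eps^5$ Gaussian measurements suffice. The tessellation results of Oymak and Recht \cite{OR} and of Dirksen and Mendelson \cite{DM} give $s/\eps^3$. Efficient algorithms with uniform guarantees of this order are due to Jung, Maly, Palzer, and Stollenwerk \cite{JMPS} in the model \eqref{eq:thr} and to Chen and Yuan \cite{CY} in both models. Recently, Chen, Mazumdar, and Yuan \cite{CMY} proved that $s/\eps^3$ cannot be improved for Gaussian matrices, nor for a class of matrices with independent subgaussian rows. The entropy bound, on the other hand, is only $s/\eps^2$.

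\subsection{Dictionary sparsity: our setup}

We work in the setting of Baraniuk, Foucart, Needell, Plan, and Wootters \cite{BFNPW}. The dictionary $\vD\in\bR^{n\times N}$ is any matrix with $\vD\vD^*=\vI_n$, so that $\|\vD^*\vf\|_2=\|\vf\|_2$ for all $\vf\in\bR^n$. A signal $\vf$ is \emph{effectively $s$-analysis-sparse} if $\vD^*\vf$ is effectively $s$-sparse. This is the more general of the two signal models in \cite{BFNPW}; the other one adds a synthesis-sparsity assumption to it. With Gaussian measurements, the two main theorems of \cite{BFNPW} recover the direction when $m\ge C\eps^{-7}s\ln(eN/s)$ and the whole signal when $m\ge C\eps^{-9}s\ln(eN/s)$. The detailed statements for convex programs given there have the exponent $6$.

Throughout, $1\le s\le N$ is an integer, $0<\eps\le1$, and
\[
\Lambda:=\ln(eN/s),\qquad
K_s:=\{\vx\in\bR^N:\|\vx\|_1\le\sqrt s,\ \|\vx\|_2\le1\},\qquad
\cK_s:=\{\vf\in\bR^n:\vD^*\vf\in K_s\}.
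\]
The letters $C,c$ denote positive absolute constants that may change from line to line. We write $[N]=\{1,\ldots,N\}$, and $B_2^n$, $S^{n-1}$ for the Euclidean unit ball and sphere. The $i$th largest absolute entry of $\vx$ is $x_i^*$, with $x_i^*:=0$ for $i>N$. If a result is invoked with a multiple of $s$ that exceeds $N$, that multiple is to be replaced by $N$. This is harmless, since $K_u=K_N$ for $u\ge N$ and $u\ln(eN/u)$ increases on $[1,N]$.

\subsection{Contributions}

\paragraph{Recovering the direction.}
Our main result brings the exponent of $1/\eps$ down to $2$.

\begin{thm}[Direction recovery]\label{thm:main1}
There is a random matrix $\vA\in\bR^{m\times n}$, constructed from $\vD$, $s$, and $\eps$, with
\begin{equation}\label{eq:m}
m\le C\,\eps^{-2}\,s\ln(eN/s)\,\ln^4(es/\eps),
\end{equation}
for which the following holds with probability at least $1-e^{-s\Lambda}$. For every nonzero effectively $s$-analysis-sparse $\vf\in\bR^n$, a linear program with input $\vy=\sgn(\vA\vf)$ returns $\wh\vf$ such that
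\[
\bigg\|\frac{\vf}{\|\vf\|_2}-\frac{\wh\vf}{\|\wh\vf\|_2}\bigg\|_2\le\eps .
\]
\end{thm}

\paragraph{Recovering the whole signal.}
With thresholds, the same number of bits also determines the magnitude.

\begin{thm}[Signal estimation]\label{thm:main2}
Let $r>0$. There is a random pair $(\vA,\vtau)\in\bR^{m\times n}\times\bR^m$, with $m$ as in \eqref{eq:m}, for which the following holds with probability at least $1-e^{-s\Lambda}$. For every $\vf\in\bR^n$ with $\|\vf\|_2\le r$ and $\|\vD^*\vf\|_1\le\sqrt s\,r$, a linear program with input $\vy=\sgn(\vA\vf-\vtau)$ yields $\wh\vf$ such that $\|\vf-\wh\vf\|_2\le\eps r$.
\end{thm}

In terms of $m$, and up to logarithmic factors, the error decays like $(s/m)^{1/2}$ instead of $(s/m)^{1/3}$. To our knowledge this is new even for $\vD=\vI_N$.

\paragraph{Optimality.}
The exponent $2$ cannot be lowered, even by adaptive or nonlinear measurements (Proposition~\ref{prop:entropy}). Moreover, it cannot be reached without using the dictionary. For \emph{any} distribution of matrices with $N\ge4m$, Theorem~\ref{thm:oblivious} provides an orthonormal basis $\vD$ for which the error is at least
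\[
c\min\Big\{1,\Big(\frac{s\ln(eN/m)}{m}\Big)^{1/3}\Big\}
\]
with probability at least $1/2$. Conversely, $C\eps^{-3}s\ln(eN/s)$ Gaussian measurements suffice for every $\vD$ (Theorems~\ref{thm:gauss} and~\ref{thm:lp}). These two bounds agree up to absolute constants when $N/s\ge(m/s)^2$. For Gaussian matrices, the lower bound of \cite{CMY}, which holds with high probability, is of order $(s/(m\sqrt{\ln m}))^{1/3}$.

\paragraph{The idea.}
Accuracy $\eps$ calls for about $s/\eps^2$ linear functionals. Reading each of them to relative precision $\eps$ takes $1/\eps$ comparisons, for a total of $s/\eps^3$. We choose the functionals to be signed sums of coefficients over random buckets. Most of these sums are small and can be read with few comparisons, but we do not know in advance which ones are large. We therefore place the buckets at the leaves of a binary tree, and we read the sum at each node with a number of comparisons roughly proportional to its number of leaves. Each level then costs as much as the bottom one. A large leaf overflows its own range. However, it equals the root minus the siblings along its path, and these usually do not overflow.

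Several ingredients come from earlier work. Signed hashing is the CountSketch of Charikar, Chen, and Farach-Colton \cite{CCF}, and dyadic sums are a standard tool for data streams \cite{CM}. Isolating coefficients scale by scale to obtain uniform guarantees from unquantized measurements is due to Gilbert, Strauss, Tropp, and Vershynin \cite{GSTV}. In the one-bit setting, combinatorial matrices were used for exactly sparse vectors in \cite{GNJN,ABK}, and Nakos \cite{Nakos} used hashing and a dyadic search to locate the large entries of a fixed vector quickly. The new step here is the use of the tree to undo overflow, for all effectively sparse signals at once.

\subsection{Discussion and future directions}

We determine the optimal power of $\eps$, but not the optimal logarithmic factor. In particular, \eqref{eq:m} is smaller than the Gaussian bound only when $1/\eps$ exceeds a constant multiple of $\ln^4(es/\eps)$, and we have not tried to make the constants small. It would be interesting to know whether sign measurements can reach the entropy bound up to a constant. Also, our measurements are noiseless. We do not know whether the exponent $2$ survives a constant fraction of adversarial bit flips.

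\subsection{Organization}

Section~\ref{sec:tech} describes the measurement matrix and states the two properties that we need from it. Section~\ref{sec:dir} deduces Theorem~\ref{thm:main1} and proves the lower bounds. Section~\ref{sec:mag} deduces Theorem~\ref{thm:main2}. The statements of Section~\ref{sec:tech} are proved in Section~\ref{sec:proofs}.

\section{Technical ingredients}\label{sec:tech}

We say that a vector $\va$ \emph{separates} $\vf$ and $\vf'$ if $\ip{\va}{\vf}\ip{\va}{\vf'}<0$. The first property below is the tessellation property of \cite{BFNPW}, stated for closed cells because the solution of a linear program may lie on the boundary of a cell. The second one takes the place of their $\ell_1$-restricted isometry property.

\begin{defn}
A matrix $\vA\in\bR^{m\times n}$ satisfies $\vD$-TES$(s,\eps)$ if any $\vf,\vf'\in\cK_s\cap S^{n-1}$ that are separated by no row of $\vA$ obey $\|\vf-\vf'\|_2\le\eps$. For $P\le m$, it satisfies $\vD$-NRM$(s,P)$ if
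\[
\big|\nu(\vf)-\|\vf\|_2\big|\le\frac1{10}\quad\text{for all }\vf\in\cK_s,
\qquad\text{where}\quad
\nu(\vf):=\frac{\sqrt{\pi/2}}{P}\sum_{i=1}^P|\ip{\va_i}{\vf}| .
\]
\end{defn}

The model \eqref{eq:sign} has no thresholds, so we compare one functional with multiples of another. For $\vw,\vg\in\bR^N$, a step $\Delta>0$, and a range $R\ge\Delta$, define the \emph{ladder}
\[
\Lad(\vw,\vg;R,\Delta):=\big(\vw-i\Delta\vg\ :\ i\in\mathbb Z,\ |i|\le R/\Delta+1\big).
\]
It is a list of at most $5R/\Delta$ vectors.

Put $Q:=500$ and $C_0:=1800$, and let $C_1,C_2$ be sufficiently large absolute constants. Let
\[
P:=100\lceil C_1s\Lambda\rceil,\qquad
t:=\text{the least power of two with } t\ge C_2\,\eps^{-2}s\ln(es/\eps).
\]
In particular $t\ge s$. To each \emph{scale} $\ell\in\{1,2,4,\ldots,t\}$ we attach the parameters
\begin{equation}\label{eq:param}
k:=\max\{\sqrt{t\ell},s\},\qquad
\delta:=\sqrt{\frac{s}{t\ell}},\qquad
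M:=P\lceil k/s\rceil,\qquad
L:=2^H\in\Big[\frac tk,\frac{2t}k\Big),
\end{equation}
where $H$ is an integer. It is nonnegative because $k\le t$. The dependence of $k,\delta,M,L,H$ on $\ell$ is left implicit. A \emph{dyadic interval} is a subset of $[L]$ of the form $\{u2^i+1,\ldots,(u+1)2^i\}$ with integers $u,i\ge0$.

\begin{defn}[Tree matrix]\label{def:tree}
The tree matrix with parameters $(s,\eps)$ is $\vA:=\vB\vD^*$, where $\vB$ has the following rows, in this order. All random choices are independent.
\begin{enumerate}
\item[(a)] \emph{References.} Standard normal vectors $\vg_1,\ldots,\vg_P\in\bR^N$.
\item[(b)] \emph{Links.} The ladders $\Lad(\vg_{a'},\vg_a;Q^2,s/t)$, for $3\cdot10^4P$ pairs $(a,a')$ drawn uniformly from $[P]^2$. We call these pairs links.
\item[(c)] \emph{Trees.} At each scale $\ell$ there are $M$ trees, and each reference $\vg_a$ is assigned to exactly $M/P$ of them in a fixed manner. A tree draws, for every $j\in[N]$, a uniform sign $\sigma_j$ and a uniform address $\pi(j)\in[\ell L]$. For each dyadic interval $I\subseteq[L]$, it contributes the ladder
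\[
\Lad\Big(\vw_I,\vg_a;\ 2C_0Q|I|\delta,\ \frac{\delta}{H+1}\Big),
\qquad\text{where}\quad
\vw_I:=\sum_{j:\,\pi(j)\in I}\sigma_j\ve_j
\]
and $\vg_a$ is the reference assigned to the tree.
\end{enumerate}
\end{defn}

A tree ignores the coordinates whose address exceeds $L$, so it sees each coordinate with probability $1/\ell$. The next theorem is the core of the article.

\begin{thm}[Tessellation by the tree matrix]\label{thm:tree}
The number of rows of the tree matrix with parameters $(s,\eps)$ obeys \eqref{eq:m}. With probability at least $1-e^{-s\Lambda}$, this matrix satisfies $\vD$-TES$(s,\eps)$ and $\vD$-NRM$(s,P)$.
\end{thm}

We also record the Gaussian counterpart. Its exponent is known: see \cite{OR,DM}, and the covering-number approach based on \cite{BL} that is indicated in \cite[Section 5.2]{BFNPW}. We include a short proof because the sharpness of Theorem~\ref{thm:oblivious} requires a version with no extra logarithm.

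\begin{thm}[Tessellation by Gaussian matrices]\label{thm:gauss}
Suppose that $\vA\in\bR^{m\times n}$ has independent standard normal entries and that $m\ge C\eps^{-3}s\Lambda$. With probability at least $1-Ce^{-c\eps m}$, it satisfies $\vD$-TES$(s,\eps)$ and $\vD$-NRM$(s,m)$.
\end{thm}

\section{Signal estimation: direction only}\label{sec:dir}

\subsection{Linear programming}

Given $\vy=\sgn(\vA\vf)$, let $\vf_{\rm lp}$ be any solution of
\begin{equation}\label{eq:lp}
\underset{\vh\in\bR^n}{\rm minimize}\ \|\vD^*\vh\|_1
\quad\text{subject to}\quad
y_i\ip{\va_i}{\vh}\ge0\ \ (i\in[m]),\qquad
\frac{\sqrt{\pi/2}}{P}\sum_{i=1}^Py_i\ip{\va_i}{\vh}=1 .
\end{equation}
For $P=m$ this is, up to scaling, the program of \cite{PV,BFNPW}. As in those works, the point is to show that the solution is itself effectively sparse.

\begin{thm}\label{thm:lp}
Suppose that $\vA$ satisfies $\vD$-TES$(2s,\eps)$ and $\vD$-NRM$(s,P)$. Then, for every nonzero effectively $s$-analysis-sparse $\vf$, the program \eqref{eq:lp} has a solution, and every solution satisfies
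\[
\bigg\|\frac{\vf}{\|\vf\|_2}-\frac{\vf_{\rm lp}}{\|\vf_{\rm lp}\|_2}\bigg\|_2\le\eps .
\]
\end{thm}

\begin{proof}
Normalize $\|\vf\|_2=1$, so that $\vf\in\cK_s$ and $\nu(\vf)\ge9/10$. Under the inequality constraints, the equality constraint says that $\nu(\vh)=1$. Thus $\vf/\nu(\vf)$ is feasible, a minimizer exists, and $\|\vD^*\vf_{\rm lp}\|_1\le(10/9)\sqrt s$.

We claim that $\|\vf_{\rm lp}\|_2\ge8/9$. Otherwise $\vh:=(9/10)\vf_{\rm lp}$ would belong to $\cK_s$, with $\nu(\vh)=9/10$ and $\|\vh\|_2<8/10$, contrary to $\vD$-NRM$(s,P)$. Hence
\[
\|\vD^*\vf_{\rm lp}\|_1\le\tfrac54\sqrt s\,\|\vf_{\rm lp}\|_2\le\sqrt{2s}\,\|\vf_{\rm lp}\|_2 .
\]
So $\vf$ and $\vf_{\rm lp}/\|\vf_{\rm lp}\|_2$ lie in $\cK_{2s}\cap S^{n-1}$. Both satisfy the inequality constraints, so no row separates them, and $\vD$-TES$(2s,\eps)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Take the tree matrix with parameters $(2s,\eps)$. Since $\cK_s\subseteq\cK_{2s}$, Theorem~\ref{thm:tree} supplies the hypotheses of Theorem~\ref{thm:lp}.
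\end{proof}

\subsection{Lower bounds}

We begin with the entropy bound, which follows from a standard packing argument. It applies to both models \eqref{eq:sign} and \eqref{eq:thr}.

\begin{prop}\label{prop:entropy}
Let $s\ge4$, $\eps\le1/3$, and $N\ge s/\eps^2$. Suppose that some map $K_s\cap S^{N-1}\to\{\pm1\}^m$ allows every point to be reconstructed with error at most $\eps$. Then $m\ge c\,\eps^{-2}s\ln(eN\eps^2/s)$.
\end{prop}

\begin{proof}
Let $q:=\lfloor s/(36\eps^2)\rfloor\ge1$. By \cite[Lemma 10.12]{FR}, there are at least $((N-1)/(4q))^{q/2}\ge(eN\eps^2/s)^{q/2}$ sets $T\subseteq[N-1]$ of size $q$ whose pairwise intersections have fewer than $q/2$ elements. The unit vectors
$\sqrt{1-9\eps^2}\,\ve_N+3\eps q^{-1/2}\sum_{j\in T}\ve_j$
have $\ell_1$-norm at most $1+\sqrt s/2\le\sqrt s$. Their mutual distances exceed $3\eps$, so they have distinct images. Taking logarithms gives the claim.
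\end{proof}

Next we consider matrices drawn without knowledge of the dictionary. No independence or moment assumption is made on their entries.

\begin{thm}\label{thm:oblivious}
Let $s\ge4$, $m\ge C$, and $n=N\ge4m$, and let $\vA\in\bR^{m\times N}$ be any random matrix. There is a nonrandom orthogonal matrix $\vD$ such that, with probability at least $1/2$, two signals in $\cK_s\cap S^{N-1}$ have the same measurements \eqref{eq:sign} and are at distance at least
\[
c\min\Big\{1,\Big(\frac{s\ln(eN/m)}{m}\Big)^{1/3}\Big\}.
\]
If $\vA$ has independent standard normal entries, this holds for every orthogonal $\vD$.
\end{thm}

\begin{proof}
The last assertion follows from the first by rotation invariance. For the first, Fubini's theorem lets us fix $\vA$ and draw $\vD$ from the Haar measure instead. We obtain the columns $\vd_1,\ldots,\vd_N$ of $\vD$ by applying the Gram--Schmidt process to independent standard normal vectors $\vg_1,\ldots,\vg_N$. For a parameter $0<\theta\le1$, set $\vf:=\vg_1+\theta\vg_2$. Note that $\vD^*\vf$ is $2$-sparse.

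\emph{Step 1: the cell of $\vf$ is close to $\vg_1$.}
The cells, i.e., the level sets of $\vh\mapsto\sgn(\vA\vh)$, are convex. Condition on $\vg_1$. A cell $\cC$ at distance $d_\cC>0$ from $\vg_1$ lies in a half-space at that distance. So the probability $p_\cC$ that it contains $\vf$ is at most $\exp(-d_\cC^2/(2\theta^2))$. If $d$ is the distance from $\vg_1$ to the cell of $\vf$, subadditivity of the Shannon entropy gives
\[
\bE[d^2\mid\vg_1]=\sum_\cC p_\cC d_\cC^2\le2\theta^2\sum_\cC p_\cC\ln\frac1{p_\cC}\le2\theta^2\sum_{i=1}^mE_i,
\]
where $E_i$ is the entropy of the conditional law of $\sgn\ip{\va_i}{\vf}$. Zero rows have $E_i=0$. For any other row, put $\xi_i:=\ip{\va_i}{\vg_1}/\|\va_i\|_2$. The less likely sign has conditional probability $q_i\le\exp(-\xi_i^2/(2\theta^2))$, and $E_i\le q_i\ln(1/q_i)+q_i\le2\sqrt{q_i}$. Since $\xi_i$ is standard normal,
\[
\bE E_i\le2\,\bE e^{-\xi_i^2/(4\theta^2)}=2\big(1+1/(2\theta^2)\big)^{-1/2}\le2\sqrt2\,\theta .
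\]
Thus $\bE d^2\le6\theta^3m$. By Markov's inequality, with probability at least $9/10$ there is a vector $\vu$ with
\[
\|\vu\|_2\le8\sqrt{\theta^3m}\qquad\text{and}\qquad\sgn(\vA(\vg_1+\vu))=\sgn(\vA\vf).
\]

\emph{Step 2: replacing $\vu$ by a vector with small coefficients.}
We use the quotient property \cite[Theorem 11.19]{FR}. It states that, if $\vG'$ is an $m\times N'$ standard normal matrix with $N'\ge2m$, then with probability at least $1-e^{-cm}$ every $\vv\in\bR^m$ equals $\vG'\vw$ for some $\vw$ with $\|\vw\|_1\le C\|\vv\|_2/\sqrt{\ln(eN'/m)}$.

Let $\vU\in\bR^{m\times N}$ have orthonormal rows whose span contains the rows of $\vA$. Then $\vU\vD$ is distributed as $(\vG\vG^*)^{-1/2}\vG$, where $\vG$ is an $m\times N$ standard normal matrix. We have $\|\vG\|_{2\to2}\le2\sqrt N$ with probability at least $1-e^{-N/8}$. Apply the quotient property to the last $N-2$ columns of $\vG$. It follows that, with probability at least $9/10$, every $\vv\in\bR^m$ equals $\vU\vD\vw$ for some $\vw$ with
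\[
w_1=w_2=0,\qquad\|\vw\|_1\le C\sqrt{N/\ln(eN/m)}\;\|\vv\|_2 .
\]
Choose $\vv=\vU\vu$ and put $\vf':=\vg_1+\vD\vw$. Then $\vA\vD\vw=\vA\vu$, so $\sgn(\vA\vf')=\sgn(\vA\vf)$.

\emph{Step 3: conclusion.}
With probability at least $9/10$ we also have $\|\vg_1\|_2\ge\sqrt N/2$, $\ip{\vg_2}{\vd_2}\ge\sqrt N/2$, and $\|\vf\|_2\le2\sqrt N$. Suppose that the events of all three steps occur. Since $\vD^*\vf'=\|\vg_1\|_2\ve_1+\vw$ and $w_1=0$,
\[
\frac{\|\vD^*\vf'\|_1}{\|\vf'\|_2}\le1+\frac{\|\vw\|_1}{\|\vg_1\|_2}\le1+C\sqrt{\frac{\theta^3m}{\ln(eN/m)}} .
\]
For $\theta:=c\min\{1,(s\ln(eN/m)/m)^{1/3}\}$, this is at most $1+\sqrt s/2\le\sqrt s$. So both $\vf$ and $\vf'$ are effectively $s$-analysis-sparse. Finally, $\ip{\vf'}{\vd_2}=0$ while $\ip{\vf}{\vd_2}/\|\vf\|_2\ge\theta/4$. Their normalizations are therefore at distance at least $\theta/4$.
\end{proof}

\section{Signal estimation: direction and magnitude}\label{sec:mag}

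We reduce \eqref{eq:thr} to \eqref{eq:sign} by the lifting used in \cite{KSW,BFNPW}. Set
\[
\wt\vD:=\begin{bmatrix}\vD&{\bf 0}\\{\bf 0}&1\end{bmatrix},\qquad
\wt\vf:=\begin{bmatrix}\vf\\ r\end{bmatrix},\qquad
\wt\vA:=\begin{bmatrix}\vA&-\vtau/r\end{bmatrix}.
\]
Then $\wt\vD$ is a tight frame and $\vy=\sgn(\vA\vf-\vtau)=\sgn(\wt\vA\wt\vf)$. Let $(\vh,u)\in\bR^n\times\bR$ solve \eqref{eq:lp} for the data $\wt\vD,\wt\vA,\vy$, and define $\vf_{\rm LP}:=r\vh/u$.

\begin{thm}\label{thm:lift}
Suppose that $\wt\vA$ satisfies $\wt\vD$-TES$(8s,\eps/5)$ and $\wt\vD$-NRM$(4s,P)$. Then, for every $\vf\in r\cK_s$, the vector $\vf_{\rm LP}$ is well defined and $\|\vf-\vf_{\rm LP}\|_2\le\eps r$.
\end{thm}

\begin{proof}
The norm $\rho:=\|\wt\vf\|_2$ lies in $[r,\sqrt2\,r]$, and $\|\wt\vD^*\wt\vf\|_1\le(\sqrt s+1)r\le\sqrt{4s}\,\rho$. So Theorem~\ref{thm:lp} applies to $\wt\vf$ with sparsity $4s$. Rescale $(\vh,u)$ to unit norm, which does not affect $\vf_{\rm LP}$. Then $\|(\vh,u)-\wt\vf/\rho\|_2\le\eps/5$, and in particular $u\ge1/\sqrt2-1/5\ge1/2$. By the triangle and Cauchy--Schwarz inequalities,
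\[
u\,\|\vf_{\rm LP}-\vf\|_2=\big\|r(\vh-\vf/\rho)-(u-r/\rho)\vf\big\|_2\le\sqrt{r^2+\|\vf\|_2^2}\;\frac\eps5\le\frac{\sqrt2}{5}\,\eps r .
\]
Dividing by $u$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\wt\vA$ be the tree matrix for $\wt\vD$ with parameters $(8s,\eps/5)$. Let $\vA$ consist of its first $n$ columns, and let $\vtau$ be $-r$ times its last column. Now combine Theorems~\ref{thm:tree} and~\ref{thm:lift}.
\end{proof}

\begin{rk}
With Theorem~\ref{thm:gauss} in place of Theorem~\ref{thm:tree}, the same proof shows that $C\eps^{-3}s\Lambda$ measurements suffice for a standard normal matrix $\vA$ and independent centered normal thresholds of variance $r^2$.
\end{rk}

\section{Postponed proofs and further remarks}\label{sec:proofs}

\subsection{Probabilistic tools}

The Gaussian width of a bounded set $T$ is $w(T):=\bE\sup_{\vx\in T}\ip{\vg}{\vx}$, with $\vg$ standard normal. We use the inequalities of Hoeffding, Chernoff, and Sudakov, the bounded differences inequality, and Gaussian concentration, for which we refer to \cite{BLM}. We also use symmetrization and contraction \cite[Section 11.3]{BLM} in the following form. If $\vv_1,\ldots,\vv_M$ are independent integrable random vectors, $\phi:\bR\to\bR$ is $\mu$-Lipschitz, and $\xi_1,\ldots,\xi_M$ are uniform signs independent of each other and of the vectors, then
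\begin{equation}\label{eq:contr}
\bE\sup_{\vx\in T}\sum_{b=1}^M\big[\phi(\ip{\vv_b}{\vx})-\bE\phi(\ip{\vv_b}{\vx})\big]
\le2\mu\,\bE\sup_{\vx\in T}\Big\langle\sum_{b=1}^M\xi_b\vv_b,\vx\Big\rangle .
\end{equation}
The next two lemmas are routine.

\begin{lem}\label{lem:width}
Let $\beta>0$, and let $\vv\in\bR^N$ be a random vector with $\bE\cosh(v_j/\beta)\le e^\Lambda$ for all $j$. Then
$\bE\sup_{\vx\in K_s}\ip{\vv}{\vx}\le3\beta\Lambda\sqrt s$.
Moreover, $w(\cK_s)\le w(K_s)\le3\sqrt{s\Lambda}$.
\end{lem}

\begin{proof}
For $\vx\in K_s$ we have $\ip{\vv}{\vx}\le2\beta\Lambda\sqrt s+\big(\sum_j(|v_j|-2\beta\Lambda)_+^2\big)^{1/2}$. Since $u_+^2\le e^u$,
\[
\bE\sum_j(|v_j|-2\beta\Lambda)_+^2\le\beta^2e^{-2\Lambda}\sum_j\bE e^{|v_j|/\beta}\le2N\beta^2e^{-\Lambda}\le\beta^2s .
\]
Jensen's inequality and $\Lambda\ge1$ give the first claim. For a standard normal $\vg\in\bR^N$ we may take $\beta=(2\Lambda)^{-1/2}$, which bounds $w(K_s)$. Lastly, $\vD\vg$ is standard normal in $\bR^n$ and $\ip{\vD\vg}{\vf}=\ip{\vg}{\vD^*\vf}$, so $w(\cK_s)\le w(K_s)$.
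\end{proof}

\begin{lem}\label{lem:lip}
Let $T$ be a set of vectors of Euclidean norm at most $\rho$, let $\phi$ be $\mu$-Lipschitz, and let $\vg_1,\ldots,\vg_J$ be independent standard normal vectors. For $u>0$, with probability at least $1-2e^{-u^2J/2}$,
\[
\sup_{\vx\in T}\Big|\frac1J\sum_{a=1}^J\phi(\ip{\vg_a}{\vx})-\bE\phi(\ip{\vg_1}{\vx})\Big|\le\mu\Big(\frac{2w(T)}{\sqrt J}+\rho u\Big).
\]
\end{lem}

\begin{proof}
Without the absolute value, the supremum has mean at most $2\mu w(T)/\sqrt J$ by \eqref{eq:contr}. It is a $(\mu\rho/\sqrt J)$-Lipschitz function of $(\vg_1,\ldots,\vg_J)$. Apply Gaussian concentration, and repeat with $-\phi$.
\end{proof}

\subsection{Proof of TES for the tree matrix}

We first describe what a single ladder reveals.

\begin{lem}\label{lem:ladder}
Suppose that no vector of $\Lad(\vw,\vg;R,\Delta)$ separates $\vx$ and $\vz$, that $\ip{\vg}{\vx}\ip{\vg}{\vz}>0$, and that $|\ip{\vw}{\vx}|\le R|\ip{\vg}{\vx}|$. Then
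\[
|\ip{\vw}{\vx-\la\vz}|\le\Delta\,|\ip{\vg}{\vx}|,\qquad\text{where }\la:=\ip{\vg}{\vx}/\ip{\vg}{\vz}.
\]
\end{lem}

\begin{proof}
Let $\alpha:=\ip{\vw}{\vx}/\ip{\vg}{\vx}$ and $\alpha':=\ip{\vw}{\vz}/\ip{\vg}{\vz}$. The claim is that $|\alpha-\alpha'|\le\Delta$. If this failed, some multiple $i\Delta$ would lie strictly between $\alpha$ and $\alpha'$ and within $\Delta$ of $\alpha$. Then $|i|\le R/\Delta+1$, and $\vw-i\Delta\vg$ would separate $\vx$ and $\vz$.
\end{proof}

The factor $\la$ depends on the reference. The links ensure that it is almost the same for most references.

\begin{lem}\label{lem:ref}
With probability at least $1-5e^{-cP}$, the tree matrix satisfies $\vD$-NRM$(s,P)$ and the following holds. Whenever $\vx,\vz\in K_s\cap S^{N-1}$ are separated by no row of $\vB$, there is a number $\la\in[Q^{-2},Q^2]$ such that at least $0.96P$ indices $a\in[P]$ satisfy
\begin{equation}\label{eq:cal}
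Q^{-1}\le|\ip{\vg_a}{\vx}|\le Q,\qquad
\la_a:=\frac{\ip{\vg_a}{\vx}}{\ip{\vg_a}{\vz}}\in[Q^{-2},Q^2],\qquad
|\la_a-\la|\le Q^2\,\frac st .
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:lip} with $T=K_s$ and $u=10^{-6}$ to the functions $\phi_1(v)=|v|$ and $\phi_2(v)=(2-Q|v|)_+$. If $C_1$ is large, Lemma~\ref{lem:width} shows that both deviations are at most $10^{-3}$ with probability at least $1-4e^{-cP}$. Since $\bE|\ip{\vg_1}{\vx}|=\sqrt{2/\pi}\,\|\vx\|_2$, the bound for $\phi_1$ gives $\vD$-NRM$(s,P)$. For $\vx\in K_s\cap S^{N-1}$ it also gives $\sum_a|\ip{\vg_a}{\vx}|\le P$, so at most $0.002P$ indices have $|\ip{\vg_a}{\vx}|>Q$. Next, $\phi_2\ge1$ on $[-1/Q,1/Q]$, and $\bE\phi_2(\ip{\vg_1}{\vx})\le4/(Q\sqrt{2\pi})\le0.004$. So at most $0.005P$ indices have $|\ip{\vg_a}{\vx}|<1/Q$.

For two given sets $U,V\subseteq[P]$ of size $P/100$, the probability that no link falls in $U\times V$ is $(1-10^{-4})^{3\cdot10^4P}\le e^{-3P}$. Hence, with probability at least $1-4^Pe^{-3P}\ge1-e^{-P}$, every such product contains a link.

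Assume these events, and let $\vx,\vz$ be as in the statement. Call $a$ good if $|\ip{\vg_a}{\vx}|$ and $|\ip{\vg_a}{\vz}|$ both lie in $[Q^{-1},Q]$. At least $0.98P$ indices are good. Since $\vg_a$ is a row of $\vB$, a good index has $\la_a>0$, and so $\la_a\in[Q^{-2},Q^2]$. If $(a,a')$ is a link between good indices, then Lemma~\ref{lem:ladder} gives
\[
|\la_{a'}-\la_a|\,|\ip{\vg_{a'}}{\vz}|=|\ip{\vg_{a'}}{\vx-\la_a\vz}|\le Qs/t,
\qquad\text{so}\qquad|\la_{a'}-\la_a|\le Q^2s/t .
\]
Sort the good indices by the value of $\la_a$. Some link joins one of the first $P/100$ to one of the last $P/100$. The values at the remaining good indices, of which there are at least $0.96P$, therefore lie in an interval of length $Q^2s/t$. Let $\la$ be any one of these values.
\end{proof}

We turn to the trees. Fix a scale $\ell\le N$ and a set $S\subseteq[N]$ with $|S|=\ell$. A tree of that scale \emph{isolates} $S$ if exactly one $j\in S$ has $\pi(j)\le L$. In that case we put $v:=\pi(j)$, and otherwise we put $v:=1$. Let $I_0,\ldots,I_{H-1}$ be the dyadic intervals with $|I_i|=2^i$ that partition $[L]\setminus\{v\}$. They are the siblings along the path from the leaf $v$ to the root. With $I_H:=[L]$, we have
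\begin{equation}\label{eq:path}
\vw_{\{v\}}=\vw_{I_H}-\sum_{i=0}^{H-1}\vw_{I_i}.
\end{equation}
Write $\vx_{\overline S}$ for the vector $\vx$ with its entries in $S$ set to zero. The tree is \emph{quiet} for $(S,\vx)$ if
\[
|\ip{\vw_I}{\vx_{\overline S}}|\le C_0|I|\delta\qquad\text{for each of }I=\{v\},I_0,\ldots,I_H .
\]

\begin{lem}\label{lem:quiet}
Fix a scale $\ell\le N$. With probability at least $1-2e^{-M/400}$, the following holds for all $S\subseteq[N]$ of size $\ell$:
\begin{enumerate}
\item[(i)] at least $3M/10$ trees of scale $\ell$ isolate $S$;
\item[(ii)] for every $\vx\in K_s$, at most $M/10$ trees of scale $\ell$ fail to be quiet for $(S,\vx)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $S$. Each tree isolates $S$ with probability $(1-1/\ell)^{\ell-1}\ge1/e>0.35$ (read as $1$ when $\ell=1$). By Hoeffding's inequality, (i) fails with probability at most $e^{-M/200}$.

For (ii), put $p:=1/(\ell L)$. By \eqref{eq:param}, $p\le k/(t\ell)$. The right-hand side equals $\delta/\sqrt s$ if $k=\sqrt{t\ell}$, and it equals $\delta^2$ if $k=s$. Hence
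\begin{equation}\label{eq:p}
pt\ell\le k\qquad\text{and}\qquad\min\{p\sqrt s/\delta,\ p/\delta^2\}\le1 .
\end{equation}
For $b\in[M]$ and $0\le i\le H$, let $\vu_{b,i}$ be the vector $(\vw_{I_i})_{\overline S}$ of the $b$th tree. The interval $I_i$ depends only on the addresses of the elements of $S$. So the entries of $\vu_{b,i}$ outside $S$ are independent symmetric variables in $\{0,\pm1\}$, each nonzero with probability $2^ip$. Likewise, $(\vw_{\{v\}})_{\overline S}$ has the same law as $\vu_{b,0}$. Different trees are independent.

Let $Z$ be the supremum over $\vx\in K_s$ of the fraction of trees that are not quiet for $(S,\vx)$. With the $2$-Lipschitz function $\psi(u):=\min\{u^2,1\}$, define
\[
F_i(\vx):=\frac1M\sum_{b=1}^M\psi\Big(\frac{\ip{\vu_{b,i}}{\vx}}{C_02^i\delta}\Big).
\]
The fraction of trees that violate the condition on $I_i$ is at most $F_i(\vx)$. The condition on $\{v\}$ is controlled by a process with the same law as $F_0$. Therefore
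\begin{equation}\label{eq:Z}
\bE Z\le2\Big(\sup_{\vx\in K_s}\sum_{i=0}^H\bE F_i(\vx)+\sum_{i=0}^H\bE\sup_{\vx\in K_s}\big[F_i(\vx)-\bE F_i(\vx)\big]\Big).
\end{equation}

\emph{The means.} For any $\vx\in\bR^N$ we have $\bE\psi(\ip{\vu_{b,i}}{\vx})\le2^ip\sum_j\psi(x_j)$. Indeed, the support of $\vu_{b,i}$ meets $\{j:|x_j|>1\}$ with probability at most $2^ip$ times the size of this set. The other coordinates contribute to the inner product a sum whose second moment is at most $2^ip\sum_{|x_j|\le1}x_j^2$. Furthermore, summing geometric series shows that
\[
\sum_{i\ge0}2^i\psi(u/2^i)\le\min\{4|u|,2u^2\}\qquad(u\in\bR).
\]
For $\vx\in K_s$, these two facts and \eqref{eq:p} give
\[
\sum_{i=0}^H\bE F_i(\vx)\le p\min\Big\{\frac{4\sqrt s}{C_0\delta},\frac{2}{C_0^2\delta^2}\Big\}\le\frac4{C_0}.
\]

\emph{The deviations.} Fix $i$, let $\vv:=\sum_b\xi_b\vu_{b,i}$, and let $\beta:=2^{i/2}M/(\Lambda\sqrt{t\ell})$. Since $M\ge k\Lambda$, we have $\beta\ge1$. Using $\cosh u\le1+u^2$ for $|u|\le1$ together with \eqref{eq:p}, we get
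\[
\bE\cosh(v_j/\beta)\le\big(1+2^ip/\beta^2\big)^M\le\exp\big(pt\ell\Lambda^2/M\big)\le e^\Lambda .
\]
By Lemma~\ref{lem:width}, $\bE\sup_{\vx\in K_s}\ip{\vv}{\vx}\le3\beta\Lambda\sqrt s=3\cdot2^{i/2}M\delta$. Now \eqref{eq:contr}, with $\mu=2/(C_02^i\delta)$, yields
\[
\bE\sup_{\vx\in K_s}\big[F_i(\vx)-\bE F_i(\vx)\big]\le\frac{12}{C_0}\,2^{-i/2}.
\]
The sum of these bounds over $i\ge0$ is at most $41/C_0$.

Substituting in \eqref{eq:Z} gives $\bE Z\le90/C_0=1/20$. Changing one tree changes $Z$ by at most $1/M$, so the bounded differences inequality gives $\bP(Z>1/10)\le e^{-M/200}$.

It remains to take a union bound over $S$. We have $\ln\binom N\ell\le\ell\ln(eN/\ell)\le\max\{\ell,s\}\Lambda\le k\Lambda$, and $k\Lambda\le M/400$ if $C_1\ge4$. The total failure probability is thus at most $2e^{-M/400}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
\emph{Step 1: the number of rows.}
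The references and links account for at most $CPt/s\le Ct\Lambda$ rows. In a tree, the ladder of an interval $I$ has at most $10C_0Q|I|(H+1)$ rows. The lengths of all dyadic intervals add up to $L(H+1)$, so a tree has at most $CL(H+1)^2$ rows. At every scale, $ML\le Ct\Lambda$ and $L\le2t/s$. Summing over the $1+\log_2t$ scales, we find
\begin{equation}\label{eq:count}
m\le Ct\Lambda\,\ln(et)\ln^2(et/s).
\end{equation}
The definition of $t$ gives
\begin{equation}\label{eq:lnt}
\ln(et)\le(3+\ln(2C_2))\ln(es/\eps),
\end{equation}
and \eqref{eq:m} follows.

\emph{Step 2: the good event.}
At scale $\ell$ we have $M\ge100C_1k\Lambda\ge50C_1(s\Lambda+\sqrt\ell)$. So, if $C_1$ is large, the conclusions of Lemma~\ref{lem:ref} and of Lemma~\ref{lem:quiet} at all scales $\ell\le N$ hold together with probability at least $1-e^{-s\Lambda}$. We work on this event. The rest of the argument is deterministic, and its constants do not depend on $C_2$.

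Let $\vf,\vf'\in\cK_s\cap S^{n-1}$ be separated by no row of $\vA$. Then $\vx:=\vD^*\vf$ and $\vz:=\vD^*\vf'$ lie in $K_s\cap S^{N-1}$ and are separated by no row of $\vB$. Take $\la$ from Lemma~\ref{lem:ref} and put
\[
\vh:=\vx-\la\vz .
\]
Since $K_s$ is convex and symmetric, $\vh/(1+\la)\in K_s$.

\emph{Step 3: one scale.}
We claim that, at every scale $\ell$,
\begin{equation}\label{eq:claim}
h^*_{2\ell-1}\le C\delta=C\sqrt{s/(t\ell)} .
\end{equation}
We may assume that $2\ell-1\le N$. Since $\vx\in K_s$ and $t\ge s$,
\[
x^*_\ell\le\min\Big\{\frac{\sqrt s}{\ell},\frac1{\sqrt\ell}\Big\}\le\min\Big\{\sqrt{\frac t\ell},\frac ts\Big\}\,\delta=\frac tk\,\delta\le L\delta .
\]
So at most $\ell-1$ entries of $\vx$ exceed $L\delta$ in absolute value. Among the positions of the $2\ell-1$ largest absolute entries of $\vh$, we can therefore choose a set $S$ of size $\ell$ on which $|x_j|\le L\delta$.

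By Lemma~\ref{lem:quiet}, at least $M/10$ trees isolate $S$ and are quiet for both $(S,\vx)$ and $(S,\vh/(1+\la))$. At most $0.04M$ trees have a reference that violates \eqref{eq:cal}. Hence we can fix an isolating tree that is quiet for both pairs and whose reference $\vg_a$ satisfies \eqref{eq:cal}. Let $j$ be the unique element of $S$ with $v=\pi(j)\le L$.

For $i<H$ the vector $\vw_{I_i}$ vanishes on $S$, while $\vw_{I_H}$ and $\vw_{\{v\}}$ agree with $\sigma_j\ve_j$ on $S$. Quietness for $(S,\vx)$ and the bound $|x_j|\le L\delta$ thus give
\begin{equation}\label{eq:range}
|\ip{\vw_{I_i}}{\vx}|\le2C_0|I_i|\delta\quad(0\le i\le H),
\qquad
|\ip{\vw_{\{v\}}}{\vx}|\le2C_0L\delta .
\end{equation}
As $|\ip{\vg_a}{\vx}|\ge1/Q$, Lemma~\ref{lem:ladder} applies to the ladder of each of $I_0,\ldots,I_H$. It gives $|\ip{\vw_{I_i}}{\vx-\la_a\vz}|\le Q\delta/(H+1)$. By \eqref{eq:path},
\[
|\ip{\vw_{\{v\}}}{\vx-\la_a\vz}|\le Q\delta .
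\]
To pass from $\la_a$ to $\la$, write
\[
\vh=\frac{\la}{\la_a}(\vx-\la_a\vz)+\Big(1-\frac\la{\la_a}\Big)\vx .
\]
By \eqref{eq:cal}, $\la/\la_a\le Q^4$ and $|1-\la/\la_a|\le Q^4s/t$. Together with \eqref{eq:range} and $L\le2t/s$, this yields
\[
|\ip{\vw_{\{v\}}}{\vh}|\le(Q^5+4C_0Q^4)\,\delta .
\]
On the other hand, $\ip{\vw_{\{v\}}}{\vh}=\sigma_jh_j+\ip{\vw_{\{v\}}}{\vh_{\overline S}}$. By quietness for $(S,\vh/(1+\la))$, the last term is at most $(1+Q^2)C_0\delta$ in absolute value. Therefore $h^*_{2\ell-1}\le|h_j|\le C\delta$, which is \eqref{eq:claim}.

\emph{Step 4: summing over the scales.}
The ranges $2\ell-1\le i\le4\ell-2$, for $\ell=1,2,4,\ldots,t$, partition $[4t-2]$. By \eqref{eq:claim},
\[
\|\vh\|_2^2\le\sum_\ell2\ell\,(h^*_{2\ell-1})^2+h^*_{2t-1}\|\vh\|_1
\le C\frac st(1+\log_2t)+C\frac{\sqrt s}{t}(1+Q^2)\sqrt s
\le C\,\frac st\ln(et).
\]
By \eqref{eq:lnt}, the right-hand side is at most $C\eps^2(3+\ln(2C_2))/C_2$, which is at most $\eps^2/4$ if $C_2$ is large. Finally, $\vx$ and $\vz$ are unit vectors and $\la>0$, so $|1-\la|\le\|\vh\|_2$. We conclude that
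\[
\|\vf-\vf'\|_2=\|\vx-\vz\|_2\le\|\vh\|_2+|1-\la|\le\eps . \qedhere
\]
\end{proof}

\subsection{Proof of TES for Gaussian matrices}

As in \cite{OR,DM}, we separate the points of a net with a margin and then control the perturbations. We control them only on the rows that separate a given pair, and this avoids any logarithmic loss.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The property $\vD$-NRM$(s,m)$ follows from Lemmas~\ref{lem:width} and~\ref{lem:lip} with $\phi=|\cdot|$. For the tessellation, we may assume that $n\ge2$ and that $T:=\cK_s\cap S^{n-1}$ is nonempty. Let $\rho:=\eps/100$. By Sudakov's inequality, $T$ has a $\rho$-net $\cN\subseteq T$ with $\ln|\cN|\le Cw(T)^2/\rho^2\le C\eps^{-2}s\Lambda$. Put $W:=(T-T)\cap\rho B_2^n$, so that $w(W)\le6\sqrt{s\Lambda}$.

Fix $\vu,\vu'\in\cN$ with $\|\vu-\vu'\|_2\ge\eps/2$. Write $\vu=\cos\alpha\,\ve+\sin\alpha\,\ve'$ and $\vu'=\cos\alpha\,\ve-\sin\alpha\,\ve'$, where $\ve,\ve'$ are orthonormal and $\sin\alpha\ge\eps/4$. Consider
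\[
I:=\{i\in[m]:\ |\ip{\va_i}{\ve}|\le\eps/8,\ \ 1\le\ip{\va_i}{\ve'}\le2\}.
\]
For $i\in I$ we have $\ip{\va_i}{\vu}\ge\eps/8$ and $\ip{\va_i}{\vu'}\le-\eps/8$. Each index belongs to $I$ with probability at least $\eps/100$. By Chernoff's bound, $|I|\ge\eps m/200$ except with probability $e^{-\eps m/800}$.

Condition on all the values $\ip{\va_i}{\ve}$ and $\ip{\va_i}{\ve'}$, and suppose that $|I|\ge\eps m/200$. Let $\Pi$ be the orthogonal projection onto $\{\ve,\ve'\}^\perp$. The vectors $\Pi\va_i$ remain independent and standard normal on this subspace. Also, $w(\Pi W)\le w(W)$, and $2w(W)/\sqrt{|I|}\le\rho$ by the assumption on $m$. Lemma~\ref{lem:lip} with $u=1$ shows that, except with probability $2e^{-\eps m/400}$,
\begin{equation}\label{eq:pert}
\sup_{\vd\in W}\frac1{|I|}\sum_{i\in I}|\ip{\va_i}{\vd}|\le3\rho+\sup_{\vd\in W}\frac1{|I|}\sum_{i\in I}|\ip{\va_i}{\Pi\vd}|\le6\rho .
\end{equation}
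So $I\ne\emptyset$ and \eqref{eq:pert} hold for all such pairs, except with probability $3|\cN|^2e^{-\eps m/800}\le3e^{-c\eps m}$.

Now let $\vf,\vf'\in T$ with $\|\vf-\vf'\|_2>\eps$, and let $\vu,\vu'\in\cN$ be within $\rho$ of them. Then $\|\vu-\vu'\|_2\ge\eps/2$. By \eqref{eq:pert}, some $i\in I$ has
$|\ip{\va_i}{\vf-\vu}|+|\ip{\va_i}{\vf'-\vu'}|\le12\rho<\eps/8$.
This row separates $\vf$ and $\vf'$.
\end{proof}

\subsection{Further remarks}

\begin{rk}
Theorem~\ref{thm:main1} is consistent with the lower bounds of \cite{CMY} and of Theorem~\ref{thm:oblivious}. The former requires independent rows, whereas all rows of a ladder lie in one plane and the nodes of a tree are tied by \eqref{eq:path}. The latter chooses the dictionary after the distribution of $\vA$, whereas the tree matrix is built from $\vD$.
\end{rk}

\begin{rk}
The four factors $\ln(es/\eps)$ in \eqref{eq:m} have distinct origins. One counts the scales, and one comes from summing \eqref{eq:claim} over them. One counts the levels of a tree, and one compensates for the $H+1$ errors that add up in \eqref{eq:path}. By \eqref{eq:count}, each of the last two can be replaced by the smaller quantity $\ln(e\ln(es)/\eps)$.
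\end{rk}

\begin{thebibliography}{99}

\bibitem{ABK} J. Acharya, A. Bhattacharyya, and P. Kamath. Improved bounds for universal one-bit compressive sensing. In {\it Proc. IEEE ISIT}, 2017. arXiv:1705.00763.

\bibitem{BFNPW} R. Baraniuk, S. Foucart, D. Needell, Y. Plan, and M. Wootters. One-bit compressive sensing of dictionary-sparse signals. arXiv:1606.07531, 2016.

\bibitem{BL} D. Bilyk and M. T. Lacey. Random tessellations, restricted isometric embeddings, and one bit sensing. Preprint, 2015.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart. {\it Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{BB} P. T. Boufounos and R. G. Baraniuk. 1-bit compressive sensing. In {\it Proc. CISS}, 2008.

\bibitem{CCF} M. Charikar, K. Chen, and M. Farach-Colton. Finding frequent items in data streams. In {\it Proc. ICALP}, 2002.

\bibitem{CMY} J. Chen, A. Mazumdar, and M. Yuan. Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals. arXiv:2607.06750, 2026.

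\bibitem{CY} J. Chen and M. Yuan. Optimal quantized compressed sensing via projected gradient descent. arXiv:2407.04951, 2024.

\bibitem{CM} G. Cormode and S. Muthukrishnan. An improved data stream summary: the count-min sketch and its applications. {\it J. Algorithms}, 55, 2005.

\bibitem{DM} S. Dirksen and S. Mendelson. Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing. {\it J. Eur. Math. Soc.}, 23:2913--2947, 2021.

\bibitem{FR} S. Foucart and H. Rauhut. {\it A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{GSTV} A. C. Gilbert, M. J. Strauss, J. A. Tropp, and R. Vershynin. One sketch for all: fast algorithms for compressed sensing. In {\it Proc. STOC}, 2007.

\bibitem{GNJN} S. Gopi, P. Netrapalli, P. Jain, and A. Nori. One-bit compressed sensing: provable support and vector recovery. In {\it Proc. ICML}, 2013.

\bibitem{JLBB} L. Jacques, J. N. Laska, P. T. Boufounos, and R. G. Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. {\it IEEE Trans. Inform. Theory}, 59, 2013.

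\bibitem{JMPS} H. C. Jung, J. Maly, L. Palzer, and A. Stollenwerk. Quantized compressed sensing by rectified linear units. {\it IEEE Trans. Inform. Theory}, 67, 2021.

\bibitem{KSW} K. Knudson, R. Saab, and R. Ward. One-bit compressive sensing with norm estimation. {\it IEEE Trans. Inform. Theory}, 62, 2016.

\bibitem{MM} N. Matsumoto and A. Mazumdar. Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing. {\it J. ACM}, 71, 2024.

\bibitem{Nakos} V. Nakos. On fast decoding of high-dimensional signals from one-bit measurements. arXiv:1603.08585, 2016.

\bibitem{OR} S. Oymak and B. Recht. Near-optimal bounds for binary embeddings of arbitrary sets. Preprint, 2015.

\bibitem{PV} Y. Plan and R. Vershynin. One-bit compressed sensing by linear programming. {\it Comm. Pure Appl. Math.}, 66, 2013.

\end{thebibliography}

\end{document}
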